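\documentclass{amsart}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\gal}[1]{\mathfrak{g}_{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PIC}{\bf Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\diw}{div}
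\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ob}{ob}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Descent on $\PIC^1(X)$ without local hypotheses]{Explicit descent in the Picard group of a curve without local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an everywhere locally solvable curve $y^p=ch(x)$, Creutz showed that the torsor $\PIC^1(X)$ is divisible by $1-\zeta$ in the Shafarevich--Tate group exactly when a certain algebraic Selmer set is nonempty. We prove such a criterion for every curve over a global field and every isogeny to its Jacobian, separable or not, with no local hypothesis. In general the algebraic Selmer set must be formed over the function field of a conic. We also treat divisor classes of arbitrary degree, and we describe the successive $(1-\zeta)$-descents on a cyclic cover in terms of the algebra of its branch points. We give examples in every even genus.
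\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a curve over a global field $k$, with Jacobian $J$. A descent by an isogeny $\varphi:A\to J$ bounds the rank of $J(k)$, and to improve the bound one has to exhibit nontrivial elements of a Shafarevich--Tate group. One candidate is always at hand, namely the torsor $\calX=\PIC^1(X)$ of divisor classes of degree $1$. We study the question of whether $\calX$ lies in $\varphi\Sha(A/k)$.

For a cyclic cover $y^p=ch(x)$ of prime degree and the isogeny $\phi=1-\zeta$, this question was taken up by Creutz \cite{Creutz}, building on the descents of Poonen--Schaefer \cite{PoonenSchaefer}, Bruin--Stoll \cite{BruinStoll} and Stoll--van Luijk \cite{Unfake}. He defined an algebraic Selmer set by evaluating functions at local divisors of degree $1$. If $X$ has points everywhere locally, this set is nonempty if and only if $\calX\in\phi\Sha(J/k)$ \cite[Theorem 4.6]{Creutz}. The resulting rank bounds were refined in \cite{CreutzRank}. For hyperelliptic curves, Bhargava, Gross and Wang \cite{BGW} parametrized the locally solvable $2$-coverings of $\calX$ assuming only that $X$ has divisors of degree $1$ everywhere locally. Under this weaker assumption, Creutz \cite{CreutzGJ} and Bruin--Creutz \cite{BruinCreutz} gave sufficient conditions, for more general curves, for $\calX$ not to be divisible by certain integers prime to the characteristic. The assumption cannot simply be omitted: for $y^2=3x^6+3$ over $\Q$ the torsor $\calX$ is trivial and the algebraic Selmer set is empty \cite[Remark 4.8]{Creutz}.

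We show that the difficulty disappears over the function field of a conic $C$, chosen to have no points at the primes where $X$ has no divisor of degree $1$. For every curve and every isogeny we define an algebraic Selmer set and prove that
\[ \Sel_{alg}^\varphi(\calX/k(C))\ne\emptyset \quad\Longleftrightarrow\quad \calX\in\varphi\Sha(A/k)\,. \]
In fact the set is in bijection with the $\varphi$-Selmer set of $\calX$, and there is a similar statement for each $\PIC^r(X)$ (see Theorem \ref{mainthm} and Corollary \ref{maincor}). The conic is not needed if the genus or the index of $X$ is odd. In particular, for odd $p$ Creutz's theorem is true with its hypothesis deleted. For hyperelliptic curves the effect of the conic is to multiply $c$ by a constant and to translate the local conditions (Proposition \ref{compute}). For cyclic covers we also extend the criterion from $\calX$ to the other elements of $\Sha(J/k)$, which describes divisibility of $\calX$ by every power of $\phi$ using the same algebra as the first descent (Theorem \ref{tower}).

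The proofs rest on an embedding of $A$ in a pushout of a generalized Jacobian. Generalized Jacobians were used for descent in \cite{PoonenSchaefer,BGW,CreutzGJ}, with a different modulus. The description of coverings by functions and relations goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTS}, and was developed for Selmer groups of Jacobians by Bruin, Poonen and Stoll \cite{BPS}. As in that work, the algebras needed for a general isogeny can be large, and we make no claim of efficiency.

\subsection{Notation}
Throughout, $X$ is a smooth, projective and geometrically integral curve of genus $g\ge1$ over a field $k$, and $F$ denotes an arbitrary extension field of $k$. We write $\Fbar$ for a separable closure and $\gal{F}$ for its Galois group. The components of the Picard scheme $\PIC(X)$ are $\calX^r=\PIC^r(X)$, so $J=\calX^0$ and $\calX=\calX^1$. The subset $\Pic^r(X_F)\subset\calX^r(F)$ consists of the classes of $F$-rational divisors. We identify $J^\vee$ with $J$ by pulling back along an Abel--Jacobi map. We fix an isogeny $\varphi:A\to J$ of abelian varieties over $k$, not necessarily separable. The kernel $J[\varphi^\vee]$ of its dual is a finite group scheme of order $\deg\varphi$.

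\section{Coverings and rational divisor classes}

\begin{Definition}
A {\em $\varphi$-covering} of a torsor $T$ under $J$ is a torsor $Y$ under $A$ with a morphism $\pi:Y\to T$ such that $\pi(a+y)=\varphi(a)+\pi(y)$. The set of isomorphism classes of those defined over $F$ is denoted $\Cov^\varphi(T/F)$. For global $k$, the {\em $\varphi$-Selmer set} $\Sel^\varphi(T/k)\subset\Cov^\varphi(T/k)$ consists of the coverings with a point over every completion $k_v$.
\end{Definition}

For separable $\varphi$ this agrees with \cite[Definition 2.1]{Creutz}. A torsor $Y$ admits such a map $\pi$ exactly when $\varphi$ sends its class to that of $T$. Hence
\begin{equation}\label{seldiv}
\Sel^\varphi(T/k)\ne\emptyset\quad\Longleftrightarrow\quad T\in\varphi\Sha(A/k)\,.
\end{equation}
For $P\in T(F)$ there is, up to isomorphism, exactly one covering with an $F$-point above $P$, namely $A\to T$, $a\mapsto\varphi(a)+P$.

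\begin{Lemma}\label{constant}
Let $k$ be a global field, $V$ a product of Severi--Brauer varieties over $k$, and $T$ a $k$-torsor under $J$. Put $K=k(V)$ and $K_v=k_v(V)$.
\begin{enumerate}
\item If $Y$ is a $k_v$-torsor under an abelian variety, then $Y(K_v)=Y(k_v)$.
\item The map $\Cov^\varphi(T/k)\to\Cov^\varphi(T/K)$ is injective. Its image contains every covering which has a $K_v$-point for some $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The variety $V_\kbar$ is rational, and a rational map from a rational variety to an abelian variety is constant. This gives (1). The isomorphisms between two coverings form a finite $k$-scheme. As $k$ is algebraically closed in $K$, the map in (2) is injective.

Suppose that $Y\in\Cov^\varphi(T/K)$ has a $K_v$-point. Spread $Y$ out over an open subset of $V$, and the point to a section over a dense open subset of $V\times\Spec R$, where $R\subset k_v$ is a finitely generated $k$-algebra. Since $k_v/k$ is separable, the $\kbar$-points of $\Spec R$ are dense. Specializing at a suitable one gives $y\in Y(\kbar(V))$. The Galois group of $\kbar(V)/K$ is $\gal{k}$. As in (1), the points $P=\pi(y)$ and $a_\sigma=\sigma y-y$ lie in $T(\kbar)$ and $A(\kbar)$, and they satisfy $\varphi(a_\sigma)=\sigma P-P$. The cocycle $(a_\sigma)$ therefore descends the covering $a\mapsto\varphi(a)+P$ to $k$, and the base change of the result to $K$ is $Y$.
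\end{proof}

Recall the exact sequence
\[ 0\to\Pic(X_F)\to\PIC(X)(F)\stackrel{\theta}{\to}\Br(F)\,. \]
If $P$ is represented by a divisor $D$ over $\Fbar$ and $\sigma D-D=\diw(w_\sigma)$, then $\theta(P)$ is the class of the coboundary of $(w_\sigma)$. The next lemma is essentially due to Lichtenbaum \cite{Lichtenbaum}. We include a proof that works over any field.

\begin{Lemma}\label{theta}
The image of $\theta$ is killed by the degree of every $F$-rational divisor. If $\calX(F)\ne\emptyset$, then $J(F)=\Pic^0(X_F)$, and $\theta$ is constant on $\calX(F)$ with value killed by $2$ and by $g$.
\end{Lemma}

\begin{proof}
The residue field of any closed point of $X_F$ splits $\theta(P)$, which gives the first claim. Next, $(r+1-g)\theta(P)=0$ for $P\in\calX^r(F)$. For large $r$ this holds because the linear system of $P$ is a Severi--Brauer variety of dimension $r-g$ and class $\pm\theta(P)$. The general case follows by adding a multiple of a closed point and using the first claim. Applying the formula to $P\in\calX(F)$ and to $-P$ shows that $2-g$ and $g$ kill $\theta(P)$. For $Q\in J(F)$, the class $\theta(Q)=\theta(P+Q)-\theta(P)$ is then killed by $g$ as well as by $1-g$. So it is zero.
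\end{proof}

\section{Descent setups}

\subsection{Definition and existence}
Let $L$ be a nonzero finite commutative $k$-algebra, possibly nonreduced. Put $\Omega=\Spec L$ and $G=(\Res_{L/k}\Gm)/\Gm$. This is a smooth connected affine group. By Hilbert's Theorem 90, $G(F)=(L\otimes F)^\times/F^\times$ and the connecting map $\HH^1(F,G)\to\Br(F)$ is injective. We regard it as an inclusion.

Let $\beta\subset X\times\Omega$ be a relative effective divisor of constant degree $\ell\ge1$ over $\Omega$. Let $Z$ be its scheme-theoretic image in $X$, and put $U=X\setminus Z$. If $w$ is a function on $X$ which is a unit along $Z$, we write $w(\beta)$ for the norm of $w|_\beta$ from $\beta$ to $\Omega$. A map $f$ from $U$ to a commutative group is extended to divisors by $f(\sum n_P[P])=\prod f(P)^{n_P}$. The following is a variant of the notion of descent setup in \cite{BPS}.

\begin{Definition}
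A {\em descent setup for $\varphi$} consists of $L$ and $\beta$ as above, a smooth commutative affine $k$-group $G'$, a homomorphism $\partial:G\to G'$ and a morphism $f:U\to G'$, with the following properties.
\begin{enumerate}
\item[(D1)] The smallest closed subgroup scheme of $J$ through which the map $\Omega\times\Omega\to J$, $(\omega,\omega')\mapsto[\beta_\omega-\beta_{\omega'}]$, factors is $J[\varphi^\vee]$.
\item[(D2)] The kernel of $\partial$ is a finite group scheme of order $\deg\varphi$.
\item[(D3)] Over an algebraic closure of $k$, one has $f(\diw w)=\partial(w(\beta))$ for every function $w$ which is a unit along $Z$.
\end{enumerate}
\end{Definition}

\begin{Example}\label{cyclic}
Suppose that $k$ contains a primitive $p$-th root of unity $\zeta$, with $p$ prime. Let $X$ be the cyclic cover $y^p=ch(x)$, where $h$ is monic and $p$-th-power-free, splits over $\kbar$, and has degree $n$ divisible by $p$. Take $\varphi=\phi=1-\zeta$. Let $\Omega\subset X$ be the reduced ramification locus and $\beta$ the diagonal, so that $\ell=1$. Write $h=\prod(x-x(\omega))^{n_\omega}$ and $N(\alpha)=\prod\alpha_\omega^{n_\omega}$. Following \cite{Creutz}, put $\iota(a)=(a,a^{n/p})$ and
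\[ G'=\frac{\Res_{L/k}\Gm\times\Gm}{\iota(\Gm)}\,,\qquad \partial(\alpha)=(\alpha^p,N(\alpha))\,,\qquad f=\bigl((x-x(\omega))_\omega,\,y\bigr)\,. \]
Dividing by $\iota(x)$ shows that $f$ is regular at infinity. The differences of ramification points generate $J[\phi]=J[\phi^\vee]$, which has order $p^{\#\Omega-2}$ \cite[Section 6]{PoonenSchaefer}. The kernel of $\partial$ is $\ker(N:\mu_p^\Omega\to\mu_p)/\mu_p$, of the same order. Property (D3) is Weil reciprocity for the composites of $f$ with the characters of $G'$. So this is a descent setup. Note that the character $\nu(\alpha,s)=s^p/N(\alpha)$ of $G'$ has kernel $\partial G$, and that $\nu\circ f=c$.
\end{Example}

\begin{Example}
Suppose that $L$ is \'etale and that $\beta$ satisfies (D1). For instance, $\varphi=2$ and $\beta$ is the family of contact divisors of the bitangents of a plane quartic in characteristic different from $2$. Let $\Omega'$ be a finite Galois-stable generating set for the lattice of all $m\in\Z^\Omega$ with $\sum m_\omega\beta_\omega$ principal. By Hilbert's Theorem 90 there is an equivariant family $f=(f_m)_{m\in\Omega'}$ of functions with these divisors. Put $G'=\Res_{\Omega'/k}\Gm$ and $\partial(\alpha)=(\prod\alpha_\omega^{m_\omega})_m$. The character group of $\ker\partial$ is $J[\varphi^\vee]$, and Weil reciprocity gives (D3). So this too is a descent setup.
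\end{Example}

The next construction is modeled on the description of $\HH^1(k,E[n])$ in \cite{CFOSS}.

\begin{Proposition}\label{exists}
Every isogeny $\varphi:A\to J$ has a descent setup.
\end{Proposition}

\begin{proof}
Put $H=J[\varphi^\vee]$. Choose a finite extension $k'/k$ with $X(k')\ne\emptyset$ and a $k$-rational divisor $D_0$ of degree $\ell\ge2g$. Let $\Omega=H\times\Spec k'$, with projection $\rho:\Omega\to H$. As $X$ has an $\Omega$-point, $\rho+[D_0]\in\calX^\ell(\Omega)$ is represented by a line bundle on $X\times\Omega$. Its direct image on $\Omega$ is free of positive rank and commutes with base change. So it has a section which is nonzero on every fiber. The zero scheme $\beta$ of this section satisfies (D1).

Use subscripts for pullbacks along the four projections from $\Omega^4$, and let $\Omega'\subset\Omega^4$ be defined by $\rho_1+\rho_2=\rho_3+\rho_4$. Since $\Pic(\Omega')=0$, the divisor $\beta_1+\beta_2-\beta_3-\beta_4$ on $X\times\Omega'$ is the divisor of a function $f$. We view $f$ as a morphism from $U$ to $G'=\Res_{\Omega'/k}\Gm$, and put $\partial(\alpha)=\alpha_1\alpha_2/\alpha_3\alpha_4$.

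Suppose that $\partial(\alpha)=1$, where $\alpha$ is a unit on $\Omega_R$ for some $k$-algebra $R$. Setting $\omega_1=\omega_2=\omega_4$ shows that $\alpha$ descends along the faithfully flat map $\rho$. The equation then says that $\alpha/\alpha(0)$ is a character of $H_R$. Thus $\ker\partial$ is the Cartier dual of $H$, which proves (D2).

Property (D3) is clear for constant $w$. Otherwise $w:X\to\PP^1$ is finite and flat. Comparing divisors, the norm of $f$ along $w$ is a unit of $\Omega'$ times $\chi_1\chi_2/\chi_3\chi_4$, where $\chi_i$ is the characteristic polynomial of $w$ on $\beta_i$. Dividing its value at $0$ by its value at $\infty$ gives (D3).
\end{proof}

\subsection{An extension of the Picard scheme}
From now on we fix a descent setup for $\varphi$.

\begin{Proposition}\label{extension}
There are an extension of smooth commutative $k$-group schemes
\[ 1\to G\to\calP=\coprod_{r\in\Z}\calP^r\stackrel{q}{\to}\PIC(X)\to0\,, \]
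a lift $U\to\calP^1$ of the natural map $U\to\calX$, and a homomorphism $\tilde f:\calP\to G'$ with the following properties.
\begin{enumerate}
\item The map $\tilde f$ restricts to $\partial$ on $G$ and to $f$ on $U$.
\item The fiber of $q$ above $P\in\PIC(X)(F)$ has class $\ell\theta(P)$ in $\Br(F)$.
\item The kernel of $\tilde f$ on $\calP^0$ is isomorphic to $A$, in such a way that $q$ restricts to $\varphi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\PIC_Z$ be the group scheme of line bundles on $X$ trivialized along $Z$. Its identity component is the generalized Jacobian with modulus $Z$. It is an extension of $\PIC(X)$ by $G_Z=(\Res_{Z/k}\Gm)/\Gm$. A divisor on $U$ has a class in $\PIC_Z$, and we normalize the inclusion of $G_Z$ so that the class of $\diw(w)$ is $w|_Z$. Define $\calP$ as the pushout of $\PIC_Z$ along the homomorphism $\lambda:G_Z\to G$, $w\mapsto w(\beta)$.

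By (D3), $f(\diw w)=1$ whenever $w|_Z=1$. By Rosenlicht's universal property \cite[Chapter V]{Serre}, the map $D\mapsto f(D)$ is therefore induced by a homomorphism of $k$-group schemes $\PIC_Z\to G'$. By (D3) again, this agrees with $\partial\circ\lambda$ on $G_Z$. So it extends to $\calP$ as in (1).

For (2), represent $P$ by a divisor $D$ on $U_\Fbar$ and write $\sigma D-D=\diw(w_\sigma)$. The fiber is given by the cocycle $w_\sigma(\beta)$. As $a(\beta)=a^\ell$ for constants $a$, its class in $\Br(F)$ is $\ell\theta(P)$.

For (3), let $\psi:B\to J$ be any isogeny of abelian varieties over $k$. We claim that
\begin{equation}\label{lift}
\text{$\psi$ lifts to a $\kbar$-morphism $B\to\calP^0$}\quad\Longleftrightarrow\quad J[\varphi^\vee]\subset J[\psi^\vee]\,.
\end{equation}
Work over $\kbar$, choose a point $x_0\in X$, and let $\mathcal U$ be the universal line bundle on $X\times J$ which is trivial on $\{x_0\}\times J$. Let $\calN$ be the norm of $\mathcal U|_{\beta\times J}$ to $\Omega\times J$. By construction, the $G$-torsor $\calP^0\to J$ is, up to inversion, the image of $\calN$ under the second map in the exact sequence
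\[ \Pic(J)\to\Pic(\Omega\times J)\to\HH^1(J,G)\,. \]
By the same sequence for $B$, the map $\psi$ lifts if and only if $\psi^*\calN$ comes from $\Pic(B)$.

On each geometric fiber over $\Omega$, the bundle $\calN$ is a tensor product of bundles $\mathcal U|_{\{x\}\times J}$, and so is algebraically trivial. Hence it defines a point $\eta\in J^\vee(\Omega)$. Under $x\mapsto[x-x_0]$, the bundle $\mathcal U$ pulls back to $\calO(\Delta-x_0\times X-X\times x_0)$, where $\Delta$ is the diagonal. So $\calN$ pulls back to $\calO(\beta-\ell x_0)$, that is,
\begin{equation}\label{type}
\eta(\omega)=[\beta_\omega-\ell x_0]\,.
\end{equation}
Now $\psi^*\calN$ comes from $\Pic(B)$ if and only if $\psi^\vee\circ\eta:\Omega\to B^\vee$ factors through $\Spec\kbar$. By faithfully flat descent, this holds if and only if $\psi^\vee$ kills $\eta(\omega)-\eta(\omega')$ on $\Omega\times\Omega$. So (\ref{lift}) follows from (D1).

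In particular $\varphi$ has a lift $j:A\to\calP^0$, and we may translate by $G$ to arrange that $j(0)=0$. Every morphism from an abelian variety to an affine scheme is constant. It follows that $j$ is unique, hence defined over $k$, that $j$ is a homomorphism, and that $\tilde f\circ j$ is trivial. By (\ref{lift}), the isogeny $q:j(A)\to J$ has degree at least $\deg\varphi$. So $j$ is a closed immersion. Finally, $j(A)\subset\ker(\tilde f|_{\calP^0})$, and both groups map onto $J$ with kernel of order $\deg\varphi$, by (D2). So they are equal.
\end{proof}

\section{The algebraic Selmer set}

Since $\calP^0$ is generated by $G$ and $A$, its image under $\tilde f$ is $\partial G$. Thus $E^r=\tilde f(\calP^r)$ is a coset of $\partial G$ in $G'$, defined over $k$. It is the coset containing $f(D)$ for all divisors $D$ of degree $r$ on $U$. Put
\[ \calH^r_F=E^r(F)/\partial(G(F))\,. \]
Linearly equivalent divisors on $U_F$ give points of $\calP(F)$ which differ by an element of $G(F)$. Every divisor on $X_F$ can be moved into $U_F$, so evaluation of $f$ defines a map $f:\Pic^r(X_F)\to\calH^r_F$.

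\begin{Definition}\label{defsel}
Let $k$ be a global field and $V$ a product of Severi--Brauer varieties over $k$, possibly a point. With $K=k(V)$ and $K_v=k_v(V)$, the {\em algebraic $\varphi$-Selmer set over $K$} is
\[ \Sel_{alg}^\varphi(\calX^r/K)=\bigl\{\delta\in\calH^r_K\,:\,\res_v(\delta)\in f(\Pic^r(X_{K_v}))\text{ for all primes $v$ of $k$}\bigr\}\,. \]
\end{Definition}

In Example \ref{cyclic} the coset $E^r$ has the equation $c^rN(\alpha)=s^p$. So for $K=k$ and $r=1$ this is the set of \cite[Definition 4.5]{Creutz}.

For global $k$, let $\Sigma$ be the finite set of primes with $\Pic^1(X_{k_v})=\emptyset$. It contains no complex prime. If $\#\Sigma$ is even, let $C$ be the conic over $k$ which fails to have points exactly at the primes of $\Sigma$. If $\#\Sigma$ is odd, let $C$ fail to have points exactly at these and at one further nonarchimedean prime, chosen arbitrarily.

\begin{Theorem}\label{mainthm}
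Let $X$ be a curve over a global field $k$, and let $\varphi:A\to J$ be any isogeny, with any descent setup.
\begin{enumerate}
\item There is a natural bijection $\Sel^\varphi_{alg}(\calX/k(C))\to\Sel^\varphi(\calX/k)$. In particular, $\Sel^\varphi_{alg}(\calX/k(C))$ is nonempty if and only if $\calX\in\varphi\Sha(A/k)$.
\item The same holds with $k$ in place of $k(C)$ if $g$ is odd, or if $X$ has a $k$-rational divisor of odd degree, or if $\Sigma=\emptyset$.
\item There is a product $V$ of Severi--Brauer varieties, depending only on $X$, such that for every $r\in\Z$ the set $\Sel^\varphi_{alg}(\calX^r/k(V))$ is in bijection with $\Sel^\varphi(\calX^r/k)$. It is nonempty if and only if $\calX^r\in\varphi\Sha(A/k)$.
\end{enumerate}
\end{Theorem}

The proof is given in the next section. First we record a consequence for $\Sha(J/k)$.

\begin{Corollary}\label{maincor}
Suppose that $\calX$ is everywhere locally solvable and $\#\Sigma$ is even. Let $p$ be a prime different from the characteristic. Suppose that $\Sel_{alg}^{p^m}(\calX/k(C))$ is empty, with $m\ge1$ minimal. Then $\Sha(J/k)$ contains $(\Z/p^m)^2$. If moreover $p\calX=0$ and $\dim_{\F_p}\Sha(J/k)[p]\le2$, then this is the whole $p$-primary part of $\Sha(J/k)$.
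\end{Corollary}

\begin{proof}
By Lemma \ref{theta}, $\Sigma$ is the set of primes where $X$ has no divisor of degree $g-1$. When the number of such primes is even, the quotient of $\Sha(J/k)$ by its maximal divisible subgroup has the form $S\times S$ \cite[Theorem 8 and Corollary 12]{PoonenStoll}. By the theorem, $\calX$ is divisible by $p^{m-1}$ but not by $p^m$. So $S$ has an element of order $p^m$. This gives the first claim, as the divisible subgroup is a direct summand. Under the further assumptions the $p$-primary part is $(\Z/p^e)^2$ for some $e$. An element of order $p$ in this group is divisible by $p^{e-1}$ but not by $p^e$, so $e=m$.
\end{proof}

\begin{Remark}
Part (2) applies to all cyclic covers of odd prime degree and to all hyperelliptic curves of odd genus. Example \ref{trivial} shows that the conic is needed in every even genus.
\end{Remark}

\section{Coverings as fibers of the descent map}

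We work in slightly greater generality, for use in Section \ref{higher}. Let $W$ be a $k$-torsor under $\calP^0$, and let $T=W/G$ be the induced torsor under $J$. Suppose that $f_W:W\to G'$ is a $k$-morphism which is equivariant with respect to $\tilde f:\calP^0\to G'$. Its image $E$ is a coset of $\partial G$. By Proposition \ref{extension}(3), the fiber $Y_e=f_W^{-1}(e)$ above $e\in E(F)$ is a torsor under $A$, and the projection to $T$ makes it a $\varphi$-covering.

\begin{Proposition}\label{fibers}
There are maps $\ob:\Cov^\varphi(T/F)\to\Br(F)$, compatible with extension of $F$, with the following properties.
\begin{enumerate}
\item The rule $e\mapsto Y_e$ induces a bijection $E(F)/\partial(G(F))\to\ob^{-1}(0)$.
\item If $y\in Y(F)$, then $\ob(Y)$ is the class of the fiber of $W\to T$ above $\pi(y)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $I(Y)$ be the set of $A$-equivariant morphisms $i:Y_\Fbar\to W_\Fbar$ over $T$. Evaluation at any $y\in Y(\Fbar)$ identifies $I(Y)$ with the set of $\Fbar$-points of $W$ above $\pi(y)$. This set is nonempty because $G$ is smooth. So $I(Y)$ is a principal homogeneous space for $G(\Fbar)$, with a compatible Galois action. Let $\ob(Y)\in\HH^1(F,G)\subset\Br(F)$ be its class. Then (2) is clear.

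The class vanishes exactly when some $i\in I(Y)$ is defined over $F$. In that case $f_W\circ i$ is a constant $e\in E(F)$, and $i$ is an isomorphism onto $Y_e$. Conversely, the inclusion of $Y_e$ is such an $i$. The possible choices of $i$ form an orbit under $G(F)$, and translating $i$ by $\alpha$ multiplies $e$ by $\partial(\alpha)$. This proves (1).
\end{proof}

For the rest of this section $k$ is global, $W=\calP^r$ and $f_W=\tilde f$. Propositions \ref{extension}(2) and \ref{fibers}(2) give
\begin{equation}\label{oblocal}
\ob(Y)=\ell\,\theta(\pi(y))\ \text{ in }\Br(F)\,,\qquad\text{for all $y\in Y(F)$.}
\end{equation}

\begin{Lemma}\label{subset}
In the notation of Definition \ref{defsel}, the rule $\delta\mapsto Y_\delta$ identifies $\Sel^\varphi_{alg}(\calX^r/K)$ with the set of $Y\in\Sel^\varphi(\calX^r/k)$ such that
\begin{enumerate}
\item[(a)] $K$ splits $\ob(Y)$, and
\item[(b)] for every $v$ there is $y\in Y(k_v)$ such that $K_v$ splits $\theta(\pi(y))$.
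\end{enumerate}
\end{Lemma}

\begin{proof}
A divisor $D$ of degree $r$ on $U_F$ gives an $F$-point of $\calP^r$, which lies on $Y_{f(D)}$ and maps to $[D]$. So $Y_{f(D)}$ is the unique covering with an $F$-point above $[D]$. By Proposition \ref{fibers}(1), applied over $K$ and over each $K_v$, the algebraic Selmer set corresponds to the coverings over $K$ which have trivial obstruction and have, for each $v$, a $K_v$-point $y$ with $\theta(\pi(y))=0$. By Lemma \ref{constant}, each of these comes from a unique covering over $k$, whose $K_v$-points are its $k_v$-points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By (\ref{seldiv}) and Lemma \ref{subset}, it is enough in each case to check (a) and (b) for every $Y$ in the Selmer set.

Let $Y\in\Sel^\varphi(\calX/k)$. Then $\calX(k_v)\ne\emptyset$ for all $v$. By Lemma \ref{theta}, $\theta$ takes a single value $\theta_v$ on $\calX(k_v)$, whose invariant is $1/2$ for $v\in\Sigma$ and $0$ otherwise. For $v\in\Sigma$ this is the class of $C$, which is split by $k_v(C)$. This proves (b). By (\ref{oblocal}), the localizations of $\ob(Y)$ are the classes $\ell\theta_v$. If $\ell$ is even, then $\ob(Y)=0$. If $\ell$ is odd, then $\#\Sigma$ is even because the invariants of $\ob(Y)$ sum to zero, and $\ob(Y)$ is the class of $C$. In both cases (a) holds, and (1) follows.

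Under any of the assumptions of (2), Lemma \ref{theta} shows that all $\theta_v$ vanish. Then $\ob(Y)=0$ too, so (a) and (b) hold with $K=k$.

For (3), let $d$ be the degree of a closed point of $X$, and choose a nonarchimedean prime $v_0\notin\Sigma$. Let $B$ be the finite group of classes in $\Br(k)[d]$ which vanish at all primes outside $\Sigma\cup\{v_0\}$. Let $V$ be a product of Severi--Brauer varieties representing generators of $B$, so that $k(V)$ splits $B$. For $Y\in\Sel^\varphi(\calX^r/k)$ and $y\in Y(k_v)$, the class $\theta(\pi(y))$ is killed by $d$ and vanishes for $v\notin\Sigma$, by Lemma \ref{theta}. Hence $\ob(Y)\in B$ by (\ref{oblocal}), which gives (a). For $v\in\Sigma$ the map $B\to\Br(k_v)[d]$ is surjective, which gives (b).
\end{proof}

\subsection{Computing with the conic}
Take $p=2$ in Example \ref{cyclic}, and suppose that $\calX$ is everywhere locally solvable. As $\ell=1$, the proof above shows that $\Sel^2(\calX/k)$ is empty when $\#\Sigma$ is odd. Suppose that $\#\Sigma$ is even, and put $K=k(C)$.

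For $v\in\Sigma$, every field factor of $L\otimes k_v$ has even degree over $k_v$, since $X$ has a point over it and also has a rational divisor of degree $2$. By the Hasse principle there is a point $\xi\in C(L)$. Embed $C$ in $\PP^2$. Let $t_1$ be a linear form over $L$ defining the tangent at $\xi$, and let $t_2$ be a form of degree $g+1$ over $k$ cutting out $\sum_\omega[\xi_\omega]$. Comparing divisors on $C$ gives
\[ N(t_1)=\kappa\,t_2^2\qquad\text{for some }\kappa\in k^\times\,. \]
The pair $t=(t_1,t_2)$ is a well defined element of $G'(K)$.

\begin{Proposition}\label{compute}
For each $v$ there is a divisor $D_v$ of degree $1$ on $X_{K_v}$, and $f(D_v)=t\delta_v$ in $\calH^1_{K_v}$ for some $\delta_v\in G'(k_v)$. Multiplication by $t$ is a bijection onto $\Sel^2_{alg}(\calX/K)$ from the set of classes $\delta=(\alpha,s)$ in $(L^\times\times k^\times)/\iota(k^\times)\partial(L^\times)$ such that
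\[ c\kappa N(\alpha)=s^2\qquad\text{and}\qquad \res_v(\delta)\in\delta_v\cdot f(\Pic^0(X_{k_v}))\ \text{ for all $v$.} \]
For $v\notin\Sigma$ one may take $D_v$ to be $k_v$-rational and $\delta_v=f(D_v)/t(Q_v)$, where $Q_v\in C(k_v)$ is any point other than the $\xi_\omega$.
\end{Proposition}

\begin{proof}
Since $K_v$ splits $\theta_v$, we have $\Pic^1(X_{K_v})=\calX(k_v)$. This is a coset of $\Pic^0(X_{k_v})$ by Lemma \ref{theta}.

Choose $Q\in C(\kbar)$ and functions $u_\omega$ on $C_\kbar$ with divisors $[\xi_\omega]-[Q]$. They define $u\in G(\kbar(C))$ such that $t/\partial(u)$ is constant. The cocycle $\tau_\sigma=\sigma u/u$ takes values in $G(\kbar)$. If $\diw(w_\sigma)=[\sigma Q]-[Q]$, then $w_\sigma\cdot\sigma u/u$ is a lift of $\tau_\sigma$ to $(L\otimes\kbar)^\times$. Its coboundary is that of $(w_\sigma)$. So the class of $\tau$ in $\Br(k)$ is the class of $C$, which is killed by $2$.

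Let $F$ be $k$ or $k_v$, and let $Y\in\Cov^2(\calX/F)$ be such that $\ob(Y)$ is the class of $C_F$. We can choose $i\in I(Y)$ with $\sigma i=\tau_\sigma^{-1}i$. Then $ui$ is defined over $F(C)$, and identifies $Y_{F(C)}$ with a fiber $Y_e$ for which $e/\partial(u)$ is constant. Hence $e/t\in G'(F)$. This applies to each element of $\Sel^2(\calX/k)$, and to the covering over $k_v$ with a point above $[D_v]$. So $\delta_v$ exists, and each element of the algebraic Selmer set has the form $t\delta$.

As $\partial$ is finite, $G'(F)\cap\partial(G(F(C)))=\partial(G(F))$. So the class of $\delta$ is unique, and the local conditions take the stated form. The equation is $\nu(t\delta)=c$. Finally, for $v\notin\Sigma$ we can construct $u$ over $k_v$, and then $t/t(Q_v)=\partial(u/u(Q_v))$.
\end{proof}

\begin{Remark}
The class $(1,-1)=f(\zeta D_v-D_v)$ lies in $f(\Pic^0(X_{k_v}))$, so the local conditions depend only on $\alpha$. For almost all $v$ the element $\delta_v$ is represented by units, and the condition is that $\alpha$ be unramified \cite[Section 12]{PoonenSchaefer}. One is left with the finite computation of \cite[Section 4.3]{Creutz}, with $c\kappa$ in place of $c$.
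\end{Remark}

\section{Higher descents on cyclic covers}\label{higher}

Theorem \ref{mainthm} applies to $\phi^m$, but the algebra in a descent setup grows with $m$. One can instead proceed one step at a time, since each element of $\Sel^{\phi^{m+1}}(\calX/k)$ is a locally solvable $\phi$-covering of some $T\in\Sel^{\phi^m}(\calX/k)$. We show that every step has the same shape as the first. For elliptic curves, compare \cite{Cassels,SD}. We use the setup of Example \ref{cyclic}, in which $\calP^0$ is the generalized Jacobian with modulus $\Omega$. We write $\langle\ ,\ \rangle$ for the Cassels--Tate pairing.

\begin{Theorem}\label{tower}
Let $X$ be a cyclic cover as in Example \ref{cyclic} over a global field $k$. Suppose that $\calX\in\Sha(J/k)$, and let $T\in\Sha(J/k)$.
\begin{enumerate}
\item If $\langle T,\calX\rangle\ne0$, then $T\notin\phi\Sha(J/k)$.
\item If $\langle T,\calX\rangle=0$, there are an everywhere locally solvable $\calP^0$-torsor $W$ with $W/G=T$, a constant $c_T\in k^\times$ and an equivariant morphism $f_W:W\to G'$ with $\nu\circ f_W=c_T$. For any points $z_v\in W(k_v)$, the set $\Sel^\phi(T/k)$ is in bijection with the set of classes $\delta=(\alpha,s)$ in $(L^\times\times k^\times)/\iota(k^\times)\partial(L^\times)$ such that
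\[ c_TN(\alpha)=s^p\qquad\text{and}\qquad\res_v(\delta)\in f_W(z_v)\cdot f(\Pic^0(X_{k_v}))\ \text{ for all $v$.} \]
This set is nonempty if and only if $T\in\phi\Sha(J/k)$.
\item If $p=2$ and $2^mT=\calX$ for some $m\ge1$, then $\langle T,\calX\rangle=0$, and $W\to T$ can be chosen to have a rational section. So $f_W$ is determined by a pair of rational functions on $T$, defined over $L$ and $k$ respectively.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix $\omega_0\in\Omega(\kbar)$. The class of $\calX$ is given by the cocycle $[\sigma\omega_0]-[\omega_0]$, so it is killed by $\phi^\vee$. As $\phi$ and $\phi^\vee$ are adjoint for the pairing, this proves (1).

Put $\Pi=\Pic(T_\kbar)$, which contains $J^\vee(\kbar)=J(\kbar)$, and let $b\in\HH^1(k,\Pi)$ be the image of $\calX$. Choose points $P_v\in T(k_v)$. We recall the homogeneous space definition of the pairing \cite[Section 3]{PoonenStoll}. The group $\HH^1(k,\Pi)$ is the quotient of $\ker(\Br T\to\Br T_\kbar)$ by the constant classes, and if $\calB$ represents $b$, then $\langle T,\calX\rangle$ is, up to sign, the sum of the invariants of the $\calB(P_v)$.

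Suppose that this sum is zero. After subtracting a constant class we have $\calB(P_v)=0$ for all $v$. Over each field factor of $L$ the torsor $\calX$ is trivial. There $\calB$ becomes constant, and hence zero, since it vanishes at a local point for every prime. The exact sequence
\[ \Pic(T_L)\to\HH^1(T,G)\to\Br(T)\to\Br(T_L) \]
gives a $G$-torsor $W_0\to T$ with Brauer class $\calB$.

We now correct its geometric class $[W_0]\in\HH^1(T_\kbar,G)=\Pi^\Omega/\Pi$. Consider the exact sequence
\[ (\Pi^\Omega)^{\gal{k}}\to(\Pi^\Omega/\Pi)^{\gal{k}}\to\HH^1(k,\Pi)\,. \]
The first group is $\Pic(T_L)$, because $T$ is everywhere locally solvable. By compatibility of the Hochschild--Serre spectral sequence with connecting maps, $[W_0]$ maps to $\pm b$. By (\ref{type}), the class of $\calP^0\to J$, transported to $T_\kbar$, is $\gamma=\pm([\omega]-[\omega_0])_\omega$. This is Galois invariant modulo $\Pi$, and also maps to $\pm b$. Inverting $W_0$ if necessary and modifying it by an element of $\Pic(T_L)$, we obtain a $G$-torsor $W\to T$ with geometric class $\gamma$ and Brauer class $\pm\calB$. Its fiber above each $P_v$ is trivial, so $W$ is everywhere locally solvable.

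Over $\kbar$ there is a $G$-equivariant isomorphism $W\simeq\calP^0$ covering a trivialization of the torsor $T$. Any two such isomorphisms differ by a translation of $\calP^0$, since morphisms $J\to G$ are constant. The resulting action of $\calP^0$ on $W$ is therefore independent of the choice, and descends to $k$. The pushout of $W$ along $\tilde f$ is an everywhere locally solvable $G'$-torsor. It is trivial, because $\HH^1(k,G')$ injects into $\Br(k)$. This gives $f_W$. Its image is a coset of $\partial G=\ker\nu$, which defines $c_T$.

By Lemma \ref{theta} we have $J(k_v)=\Pic^0(X_{k_v})$. Hence $W(k_v)\to T(k_v)$ is surjective, and the image of $f_W(W(k_v))$ modulo $\partial(G(k_v))$ is $f_W(z_v)\cdot f(\Pic^0(X_{k_v}))$. By Proposition \ref{fibers}(2), the obstruction of any $Y\in\Sel^\phi(T/k)$ vanishes locally, and so globally. Proposition \ref{fibers}(1) and (\ref{seldiv}) now give (2).

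For (3), let $\pi:T\to\calX$ be a $2^m$-covering. Let $\mathcal L$ be the pullback of the Poincar\'e bundle to the diagonal of $J\times J$. It is defined over $k$, and translation by $a\in J$ changes its class by $\pm2a$. For $\omega\in\Omega(\kbar)$ choose $y_\omega\in T(\kbar)$ above $[\omega]$, and let $\mathcal S_\omega\in\Pi$ be the pullback of $\mathcal L^{\otimes2^{m-1}}$ along $y\mapsto y-y_\omega$. As $y_\omega$ is unique up to $J[2^m]$, the class $\mathcal S_\omega$ depends only on $\omega$. Moreover $\mathcal S_\omega-\mathcal S_{\omega_0}=[\omega]-[\omega_0]$. Thus $(\mathcal S_\omega)_\omega\in(\Pi^\Omega)^{\gal{k}}=\Pic(T_L)$ lifts $\gamma$. It follows that $b=0$, and that we may take for $W$ the $G$-torsor induced by this line bundle on $T_L$. That torsor is generically trivial.
\end{proof}

\begin{Remark}
The theorem does not supply equations for $W$. It shows that, once these are found, each step takes place in the same group as the first descent, and its local conditions are translates of those for $J$.
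\end{Remark}

\section{Examples}

We give two families over $\Q$ with $\#\Sigma=2$. For both, the set $\Sel^2_{alg}(\calX/\Q)$ is empty for local reasons. The set formed over the conic tells them apart.

\begin{Example}\label{trivial}
Let $g$ be even and let $X$ be the curve $y^2=3(x^{2g+2}+1)$. For $g=2$ this is Creutz's example. The map $(u,w)=(x^{g+1},y)$ has odd degree onto the conic $w^2=3(u^2+1)$, which fails to have points exactly at $2$ and $3$. Pushing and pulling divisors shows that $\Sigma=\{2,3\}$, so this conic is $C$. The generic fiber is a divisor of odd degree on $X_{\Q(C)}$. Hence $\Sel^2_{alg}(\calX/\Q(C))\ne\emptyset$, and indeed $\calX$ is trivial.
\end{Example}

\begin{Example}
Let $g\ge2$ be even, and let $X$ be the curve $y^2=-21h_1h_2h_3$ of genus $g$, where
\[ h_1=x^2+1\,,\qquad h_2=(x^2+x+9)h_1+1\,,\qquad h_3=\prod_{j=1}^{g/2-1}(h_1^2+21jh_1+1)\,. \]
Then $\Sigma=\{3,\infty\}$, the torsor $\calX$ lies in $\Sha(J/\Q)$ but not in $2\Sha(J/\Q)$, and $\Sha(J/\Q)$ contains $(\Z/2)^2$.
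\end{Example}

\begin{proof}
Put $h=h_1h_2h_3$. We have $h_2h_3\equiv1\pmod{h_1}$, and
\[ h_2\equiv x^4+x^3+x^2+x+1\pmod 3\,,\qquad h_2\equiv(x+2)(x^3-x^2+5x+5)\pmod 7 \]
are factorizations into irreducibles. Modulo $3$ and $7$, the polynomial $h_3$ is a power of $h_1^2+1$, so its irreducible factors have even degree. In particular $h_2$ and $h_3$ are coprime. The quartic factors of $h_3$ are squarefree and pairwise coprime, so $h$ is squarefree.

Modulo $2$ and $7$ the polynomial $h_2$ has a simple root, so $X$ has points over $\Q_2$ and $\Q_7$. Modulo a prime $v\nmid42$, the roots of $h_1$ are simple roots of $h$. So the reduction of $X$ is geometrically integral, and has smooth points of odd degree, which lift. Thus $\Sigma\subset\{3,\infty\}$. The conic $C:w^2=-3(u^2+1)$ fails to have points exactly at these two primes. Put $K=\Q(C)$.

Let $v\in\{3,\infty\}$. Each root of $h$ generates an extension of $\Q_v$ containing $i=\sqrt{-1}$. So $h=(a+ib)(a-ib)$ with coprime $a,b\in\Q_v[x]$, where $a$ is monic of degree $g+1$, $\deg b\le g$ and $a(i)+ib(i)=0$. As $7$ is a square in $\Q_v$, the rule $(u,w)=(a/b,\,y/(\sqrt7\,b))$ defines a map $X\to C$ of degree $g+1$ over $\Q_v$. Hence $v\in\Sigma$. The generic fiber $D$ is a divisor of odd degree on $X_{K_v}$, so $\calX(\Q_v)=\calX(K_v)\ne\emptyset$. Therefore $\calX\in\Sha(J/\Q)$.

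Suppose that $(\alpha,s)\in\Sel^2_{alg}(\calX/K)$. Let $e\in K^\times/K^{\times2}$ be the norm of the component of $\alpha$ in $K[x]/(h_1)$. For each $v$ we have $e=h_1(D_v)$ in $K_v^\times/K_v^{\times2}$, for some divisor $D_v$ of degree $1$ avoiding $\Omega$ and infinity. When $v\notin\Sigma$ we may take $D_v$ to be $\Q_v$-rational. So the divisor of $e$ on $C$ is twice a divisor of degree $0$, and the latter is principal. We may therefore take $e$ to be a squarefree integer. We examine the local conditions in turn.

Let $v\nmid42$ be finite. At a point of $X$ over a finite extension of $\Q_v$, the value $h_1(x)$ has even valuation. This is clear if $x$ is not integral, and if $h_1(x)$ has positive valuation then $-21h_2(x)h_3(x)$ is a unit. So $v\nmid e$.

Let $v\in\{3,\infty\}$. The $x$-coordinates of $D$ are the roots of $a-ub$, so
\[ h_1(D)=\bigl(a(i)-ub(i)\bigr)\bigl(a(-i)-ub(-i)\bigr)=(u^2+1)\,b(i)b(-i)=-\tfrac13w^2\,b(i)b(-i)\,. \]
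By Lemma \ref{theta}, $D_v-D$ is linearly equivalent to a $\Q_v$-rational divisor. The value of $h_1$ at such a divisor is a norm from $\Q_v(i)$. So $-3e$ is a norm from $\Q_v(i)$. Hence $e<0$ and $3\mid e$.

Let $v=7$. We claim that for a point $(x,y)$ with $y\ne0$ over a finite extension $F/\Q_7$, the norm of $h_1(x)$ lies in $(-1)^{[F:\Q_7]}\Q_7^{\times2}$. There are four cases.
\begin{itemize}
\item If $x$ is not integral or $h(x)$ is a unit, the equation of $X$ forces the ramification index of $F$ to be even. Then $h_1(x)$ is a square or a unit, so its norm is a square.
\item If $x$ reduces to a root of $h_1$, then $[F:\Q_7]$ is even and $h_1(x)\in-21F^{\times2}$.
\item If $x$ reduces to a root of $h_3$, then $[F:\Q_7]$ is even and $h_1(x)$ reduces to a square root of $-1$ in $\F_{49}$, which has norm $1$.
\item If $x$ reduces to a root $\bar x$ of $h_2$, then $\F_7(\bar x)$ has degree $1$ or $3$. The norm of $h_1(\bar x)$ from this field is $5$ or $3$ respectively, and neither is a square modulo $7$.
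\end{itemize}
This proves the claim. As $D_7$ has odd degree, $e\in-\Q_7^{\times2}$.

It follows that $e\in\{-3,-6\}$ and that $e$ is not a square modulo $7$. But $-3\equiv4$ and $-6\equiv1\pmod 7$. So the algebraic Selmer set is empty, and Theorem \ref{mainthm} and Corollary \ref{maincor} complete the proof.
\end{proof}

\begin{Remark}
Curves of genus $2$ with $\Sigma\ne\emptyset$ for which $\calX$ is a nontrivial element of $\Sha(J/\Q)$ were constructed by other methods in \cite{PoonenStoll} and \cite{CTP}.
\end{Remark}

\end{document}
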